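# FUNCTIONALS OF PITMAN–YOR PROCESSES, THE INVERSE CIFARELLI–REGAZZINI PROBLEM AND LOG-CONCAVE LAWS

Claude

*Autonomous unpublished manuscript*

Suppose that a law is prescribed for a linear functional of a Pitman–Yor process with parameters $(\alpha,\theta)$. Inverting the Cifarelli–Regazzini identity gives a candidate base measure, but the candidate may be signed. This paper gives sharp existence theorems. For $0\le\alpha\le1/2$, we show that all log-concave laws are attained if and only if $\alpha+\theta\le1$. In particular, every log-concave law is the law of the time average of i.i.d. marks attached to the excursions of a Brownian bridge, or of a Brownian motion. For $0<\alpha\le1/2$ and every $\theta>-\alpha$, the Beta$(a,b)$ law is attained if and only if $\min(a,b)\ge\alpha+\theta$, the Gamma$(a)$ law is attained if and only if $a\ge\alpha+\theta$, and the normal law is always attained. The log-concave and Beta criteria fail for every $\alpha>1/2$. The proofs rest on a new representation of the density of the functional on a gap of the base measure, which shows that the density is log-convex there.

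**1. Introduction.** Let $0\le\alpha<1$ and $\theta>-\alpha$. Let $V_k$ be independent Beta$(1-\alpha,\theta+k\alpha)$ variables, and put $W_k=V_k\prod_{j<k}(1-V_j)$. Let $Y_k$ be i.i.d. with law $H$, independent of $(V_k)$. Then $P=\sum_kW_k\delta_{Y_k}$ is the Pitman–Yor process with base measure $H$ [Pitman and Yor (1997)]. For $\alpha=0$ it is the Dirichlet process with shape $\theta H$. The law of a linear functional $P(g)$ depends on $H$ only through the law of $g(Y_1)$. We therefore take $H$ on $\mathbb R$ and consider

$$M_{\alpha,\theta}(H)=\sum_{k\ge1}W_kY_k .\tag{1}$$

Write $\mathcal M_{\alpha,\theta}$ for the class of laws of (1), as $H$ ranges over the probability measures for which the series converges absolutely. This class is invariant under affine maps.

For a bounded random variable $X$, let $F_q(z)=E(z-X)^{-q}$ be its generalized Cauchy–Stieltjes transform of order $q$. Here $\operatorname{Im}z>0$, powers are principal, and values on the real axis are limits from above. When $X=M_{0,\theta}(H)$, the identity of Cifarelli and Regazzini (1990) reads

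$$F_\theta(z)=\exp\Big\{-\theta\int\log(z-y)\,H(dy)\Big\}.\tag{2}$$

When $X=M_{\alpha,\theta}(H)$ with $\alpha>0$, it becomes

$$F_\theta=\Phi^{-\theta/\alpha},\qquad F_{\theta+1}=\alpha^{-1}\Phi'\,\Phi^{-1-\theta/\alpha},\qquad\text{where }\ \Phi(z)=\int(z-y)^\alpha H(dy)\tag{3}$$

[Tsilevich (1999); Vershik, Yor and Tsilevich (2001)]. These identities yield exact formulae for the law of (1) when $H$ is given; see James, Lijoi and Prünster (2008).

Prior information, however, usually concerns the functional and not $H$. One then has to ask whether a given law belongs to $\mathcal M_{\alpha,\theta}$ at all. James (2005) raised this reverse question for Beta laws and the Dirichlet process, and reduced it to a distributional equation for $H$. Gaffi, Lijoi and Prünster (2025) derive expressions for the base measure in the Dirichlet, normalized stable and Pitman–Yor cases. The remaining difficulty is positivity. The candidate is a fractional derivative of a nonlinear function of a singular integral of the target, and its sign cannot be read off.

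A good deal is known about positivity when $\alpha=0$. Hyperbolic monotonicity of the density gives sufficient conditions [Behme and Bondesson (2017)]. Normal, Gamma and Beta means arise from the high temperature limits of the classical beta ensembles [Nakano, Trinh and Trinh (2024)]. Mergny (2026) proves that $\mathcal M_{0,\theta}$ is closed under convolution. For $\alpha>0$, the classical examples come from two-point base measures. With $\alpha=1/2$ and equal weights one obtains the Beta$(\theta+1/2,\theta+1/2)$ laws, which include Lévy's arcsine and uniform laws. To our knowledge, no general shape condition for existence, and no classification of the attainable Beta laws, has been available for any $\alpha>0$.

1.1. *Preliminaries and outline.* We provide both, in sharp form, for all $0<\alpha\le1/2$. Theorem 2.1 treats log-concave laws, and Theorem 2.2 treats Beta, Gamma and normal laws. We do not estimate the candidate base measure in the interior of its support. Instead, we raise $\theta$ from the value $-\alpha$, where the candidate is the target itself. If positivity were lost, the base density would first acquire a double zero. We show that such a zero forces a convexity inequality which the target violates. This is reminiscent of the classical proof that an equilibrium measure in a convex field has connected support [Saff and Totik (1997)]. Here the convexity is found by continuing (3) through a gap of $H$ to a second sheet.

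We use the following standard facts. Since $V_1$ can be arbitrarily close to $1$, the support of $H$ is contained in that of $M=M_{\alpha,\theta}(H)$. If $m_j$ are the central moments of $H$, the two-parameter sampling formula gives

$$\operatorname{Var}M=\frac{1-\alpha}{\theta+1}\,m_2,\qquad E(M-EM)^4=\frac{(1-\alpha)(2-\alpha)(3-\alpha)m_4+3(\theta+\alpha)(1-\alpha)^2m_2^2}{(\theta+1)(\theta+2)(\theta+3)}.\tag{4}$$

For $\alpha>0$, let $\sigma$ be the stable random measure with $Ee^{-\sigma(g)}=\exp(-\int g^\alpha dH)$, and let $T=\sigma(\mathbb R)$. Then $P$ is distributed as $\sigma/T$ under the law tilted by $T^{-\theta}$ [Pitman and Yor (1997)]. For real $z$ to the right of the support, $\int(z-y)\sigma(dy)$ has the law of $\Phi(z)^{1/\alpha}T$. This gives (3) for all $\theta>-\alpha$. At $\theta=0$ one differentiates $E\log(z-X)=\alpha^{-1}\log\Phi(z)$.

For $q>-1$, direct integration shows that

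$$(q+1)\int_z^{z+i\infty}(\zeta-z)^q(\zeta-x)^{-q-2}\,d\zeta=\frac1{z-x}.\tag{5}$$

Hence $F_{\theta+1}$ determines the law of $X$, through

$$F_1(z)=-\int_z^{z+i\infty}(\zeta-z)^\theta F_{\theta+1}'(\zeta)\,d\zeta .\tag{6}$$

If $X$ has a density $f$ that is analytic near $t$, then every $F_q$ continues analytically from above across $t$. One sees this by pushing the path of integration into the lower half-plane. In that case $f=-\pi^{-1}\operatorname{Im}F_1$ near $t$. We also use the Wronskian

$$\mathcal W(t)=\operatorname{Im}\big[F_\theta(t)\,\overline{F_{\theta+1}(t)}\big].\tag{7}$$

Section 2 begins with five supporting results and then proves the theorem on log-concave laws. Section 2.1 classifies the Beta and Gamma laws, and returns to the equation of James (2005).

**2. Functionals of Pitman–Yor processes, the inverse Cifarelli–Regazzini problem and log-concave laws.** The first result allows us to work with smooth targets and with $0<\alpha<1/2$. All base measures constructed in this paper have finite variance, so it can be applied repeatedly.

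PROPOSITION 2.1. *Let $(\alpha_n,\theta_n)\to(\alpha,\theta)$ within the parameter range, and let each $H_n$ have finite variance.*

(i) *If $H_n\to H$ weakly, with bounded second moments, then $M_{\alpha_n,\theta_n}(H_n)\to M_{\alpha,\theta}(H)$ in law.*

(ii) *If $M_{\alpha_n,\theta_n}(H_n)\to X$ in law, with bounded second moments, then a subsequence of $(H_n)$ converges as in* (i)*. Hence $X$ has the law of $M_{\alpha,\theta}(H)$ for some $H$ with finite variance.*

PROOF. For (i), couple all the variables by quantile transforms. Then $Y_k^n\to Y_k$ in $L^1$, and $W_k^n\to W_k$ almost surely. By Scheffé's lemma, $E\sum_k|W_k^n-W_k|\to0$. The $L^1$ distance between the two means is at most
$$E|Y_1^n-Y_1|+E|Y_1|\,E\sum_k|W_k^n-W_k|,$$
which tends to zero. For (ii), the mean of $H_n$ equals that of $M_{\alpha_n,\theta_n}(H_n)$, and (4) bounds its variance. □

We next describe the law of the functional on a gap of $H$. This is the main step.

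PROPOSITION 2.2. *Let $0<\alpha<1/2$ and $X=M_{\alpha,\theta}(H)$. Suppose that $H$ is carried by $[0,l]\cup[r,1]$, where $l<r$, and charges both intervals.*

(i) *If $\alpha+\theta\le1$, then on $(l,r)$ the law of $X$ has a density of the form*

$$f(t)=\int_{\mathbb R\setminus(l,r)}|w-t|^{\theta-2}\,m(w)\,dw,\qquad m\ge0.\tag{8}$$

*Consequently, on $(l,r)$,*

$$(2-\theta)ff''\ge(3-\theta)(f')^2.\tag{9}$$

(ii) *For every $\theta>-\alpha$, the function $\psi(t)=[t(1-t)]^{1-\alpha}\,\mathcal W(t)$ satisfies, on $(l,r)$,*

$$\psi\psi''\ge(\psi')^2.\tag{10}$$

PROOF. Write $\Phi=\Phi_L+e^{i\pi\alpha}\Phi_R$, where
$$\Phi_L(z)=\int_{[0,l]}(z-y)^\alpha H(dy),\qquad\Phi_R(z)=\int_{[r,1]}(y-z)^\alpha H(dy).$$
This continues $\Phi$ from the upper half-plane to $\Omega=\mathbb C\setminus\big((-\infty,l]\cup[r,\infty)\big)$.

In the upper half-plane, all terms contributing to $\Phi$ have arguments in $[0,\pi\alpha]$. In the lower half-plane, put $\phi=\arg(z-l)\in(-\pi,0)$. The terms of $\Phi_L$ have arguments in $[\alpha\phi,0]$, and those of $e^{i\pi\alpha}\Phi_R$ have arguments in $[\pi\alpha,2\pi\alpha+\alpha\phi]$. In either half-plane the terms lie in a sector of opening $2\pi\alpha<\pi$. Hence
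$$|\Phi(z)|\ge\cos(\pi\alpha)\int|z-y|^\alpha H(dy)\ge c(1+|z|)^\alpha,\qquad-\pi\alpha\le\arg\Phi(z)\le2\pi\alpha .$$
So $K=\Phi^{-\theta/\alpha}$ is analytic on $\Omega$, continuous up to both banks of each cut, and $O((1+|z|)^{-\theta})$.

Consider (i). By (3) and (6), $F_1$ continues analytically across $(l,r)$. Thus $X$ has the density $f=-\pi^{-1}\operatorname{Im}F_1$ there. Suppose first that $\theta\ne0$, so that $0<|\theta|<1$. Substituting $F_{\theta+1}=-K'/\theta$ in (6) and integrating by parts twice gives
$$F_1(t)=(\theta-1)\ \mathrm{f.p.}\!\int_t^{t+i\infty}(\zeta-t)^{\theta-2}K(\zeta)\,d\zeta .$$
Here f.p. is the Hadamard finite part at $t$. The integrand is $O(|\zeta|^{-2})$ at infinity. An arc of radius $\varepsilon$ about $t$ contributes only nonintegral powers of $\varepsilon$. Rotating the ray within a half-plane therefore does not change the finite part. Define
$$I_\pm=\mathrm{f.p.}\!\int_t^\infty(w-t)^{\theta-2}K(w\pm i0)\,dw,\qquad J_\pm=\mathrm{f.p.}\!\int_{-\infty}^t(t-w)^{\theta-2}K(w\pm i0)\,dw .$$
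Rotation in the two half-planes gives $F_1(t)=(\theta-1)I_+$ and $I_\pm=-e^{\pm i\pi\theta}J_\pm$. It follows that
$$2i\sin(\pi\theta)\,I_+=e^{i\pi\theta}(I_+-I_-)+(J_+-J_-).$$
The contributions of $(l,r)$ cancel on the right. We obtain the integral in (8), with

$$m(w)=\frac{1-\theta}{2\pi\sin(\pi\theta)}\operatorname{Re}\Big\{\chi(w)\big[K(w-i0)-K(w+i0)\big]\Big\},\tag{11}$$

where $\chi=1$ on $(-\infty,l]$ and $\chi=e^{i\pi\theta}$ on $[r,\infty)$.

It remains to find the sign of $m$. Fix $w\le l$. Let $c_1,c_2,c_3$ be the integrals of $|w-y|^\alpha H(dy)$ over $\{y<w\}$, $\{w\le y\le l\}$ and $\{y\ge r\}$, respectively. Then
$$\Phi(w\pm i0)=c_1+e^{\pm i\pi\alpha}c_2+e^{i\pi\alpha}c_3 .$$
For $w\ge r$, define $c_1,c_2,c_3$ from $\{y>w\}$, $\{r\le y\le w\}$ and $\{y\le l\}$. Then $\chi K=(e^{-i\pi\alpha}\Phi)^{-\theta/\alpha}$, and
$$e^{-i\pi\alpha}\Phi(w\pm i0)=c_1+e^{\mp i\pi\alpha}c_2+e^{-i\pi\alpha}c_3 .$$
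In both cases the two boundary values have the same real part $x=c_1+(c_2+c_3)\cos(\pi\alpha)>0$. Their imaginary parts have moduli $v_\pm=|c_2\pm c_3|\sin(\pi\alpha)$, and $v_-\le v_+$. The function $v\mapsto\operatorname{Re}(x+iv)^{-\theta/\alpha}$ is even. Integrating its derivative turns (11) into

$$m(w)=\frac{(1-\theta)\,\theta}{2\pi\alpha\sin(\pi\theta)}\int_{v_-}^{v_+}|x+iv|^{-1-\theta/\alpha}\,\sin\Big[\frac{\alpha+\theta}{\alpha}\arg(x+iv)\Big]\,dv .\tag{12}$$

The constant in front is positive. On the range of integration, $0\le\arg(x+iv)\le\pi\alpha$. Since $0<\alpha+\theta\le1$, the sine is nonnegative, and so $m\ge0$.

Formula (12) also gives $m(w)\le C(1+|w|)^{-\theta}$, uniformly for $\theta$ near $0$. By (3) and (6), $f(t)$ is continuous in $\theta$. So (8) extends to $\theta=0$ by dominated convergence. Differentiating (8) twice and applying the Cauchy–Schwarz inequality proves (9).

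For (ii), equation (3) gives $\mathcal W=\alpha^{-1}|\Phi|^{-2(1+\theta/\alpha)}\operatorname{Im}(\Phi\overline{\Phi'})$. On $(l,r)$ we have $\operatorname{Im}(\Phi\overline{\Phi'})=\sin(\pi\alpha)(\Phi_R\Phi_L'-\Phi_L\Phi_R')$. Therefore
$$\psi(t)=\frac{\sin(\pi\alpha)}{|\Phi(t)|^{2(1+\theta/\alpha)}}\int_{[0,l]}\int_{[r,1]}(y'-y)\Big[\frac{t}{t-y}\cdot\frac{1-t}{y'-t}\Big]^{1-\alpha}H(dy')\,H(dy).$$
The integrand is log-convex in $t$, and hence so is the integral. Moreover,
$$|\Phi|^2=\Phi_L^2+\Phi_R^2+2\cos(\pi\alpha)\Phi_L\Phi_R$$
is a positive mixture of the functions $(|t-y|\,|t-y'|)^\alpha$ with $y,y'\notin(l,r)$. Each of these is concave on $(l,r)$, because $2\alpha\le1$. Thus $|\Phi|^2$ is concave, and its negative powers are log-convex. So $\psi$ is log-convex. □

A double zero of the base density behaves like a gap of length zero.

PROPOSITION 2.3. *Let $0<\alpha<1/2$ and $t\in(0,1)$. Suppose that $H$ has a density $h$ on $[0,1]$, charges both sides of $t$, and satisfies $h(y)=O((y-t)^2)$ near $t$. Suppose also that $M_{\alpha,\theta}(H)$ has a density that is analytic near $t$. Then* (10) *holds at $t$. If $\alpha+\theta\le1$, then* (9) *holds at $t$ as well.*

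PROOF. Let $H_\varepsilon$ be $H$ conditioned on $\{|y-t|\ge\varepsilon\}$, and mark the corresponding functions with a subscript $\varepsilon$. The function $|y-t|^{\alpha-3}h(y)$ is integrable. Hence, for $j\le3$, the derivatives $\Phi_\varepsilon^{(j)}(t+is)$ converge to $\Phi^{(j)}(t+is)$ uniformly in $0\le s\le2$. On this segment $|\Phi_\varepsilon|$ stays bounded away from zero. The numbers $\psi(t),\psi'(t),\psi''(t)$ are continuous functions of $\Phi(t),\dots,\Phi'''(t)$. So (10) passes to the limit.

Next, uniformly in small $\varepsilon\ge0$ and in $0<s\le2$,
$$|\Phi_\varepsilon^{(4)}(t+is)|\le C+C\int_{\mathbb R}v^2(s^2+v^2)^{(\alpha-4)/2}\,dv\le C's^{\alpha-1}.$$
Put $\zeta=z+is$ in (6), and differentiate $j\le2$ times at $z=t+i\eta$, where $0\le\eta\le1$. By (3), the integrand is $O(s^{\theta+\alpha-1})$ for $s\le1$. It is $O(s^{-2})$ for $s\ge1$. Both bounds are integrable and uniform in $\varepsilon$ and $\eta$. Hence $F_{1,\varepsilon}^{(j)}(t)\to F_1^{(j)}(t)$. Taking imaginary parts gives $f_\varepsilon^{(j)}(t)\to f^{(j)}(t)$ for $j\le2$, and (9) follows. □

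We now show that, along suitable families of targets, positivity can be lost only through such a zero.

PROPOSITION 2.4. *Let $0<\alpha<1/2$ and $\theta_0>-\alpha$, and put $\Theta=[-\alpha,\theta_0]$. Let $A,B>\alpha$ be nonintegers. For $\theta\in\Theta$, let $X_\theta$ have density*
$$f_\theta(x)=x^{A+\theta-1}(1-x)^{B+\theta-1}\varphi(x,\theta),\qquad0<x<1,$$
*where $\varphi$ is positive and real analytic on a neighborhood of $[0,1]\times\Theta$. Suppose that $F(z,\theta)=E(z-X_\theta)^{-\theta}$ does not vanish on $(0,1)\times\Theta$. This is automatic if $\theta_0<1$. Then at least one of the following holds.*

(i) *The law of $X_{\theta_0}$ belongs to $\mathcal M_{\alpha,\theta_0}$.*

(ii) *For some $\theta\in(-\alpha,\theta_0]$, $X_\theta$ has the law of $M_{\alpha,\theta}(H)$, where $H$ satisfies the hypotheses of Proposition* 2.3 *at some $t\in(0,1)$.*

PROOF. For $|\theta|<1$ and $0<t<1$, we have $F(t,\theta)=c+e^{-i\pi\theta}c'$ with $c,c'>0$. This proves the assertion about $\theta_0<1$.

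*Step 1: local form of $F$.* The function $F$ continues analytically across $\mathbb R\setminus\{0,1\}$, jointly in $(z,\theta)$. Near $z=0$, put $s=e^{-i\pi}z$. For $0<s<\delta$ and integers $k\ge0$,
$$\int_0^\delta\frac{x^{A+\theta+k-1}}{(s+x)^\theta}\,dx=\frac{\Gamma(A+\theta+k)\Gamma(-A-k)}{\Gamma(\theta)}\,s^{A+k}+\delta^{A+k}\sum_{n\ge0}\binom{-\theta}{n}\frac{(s/\delta)^n}{A+k-n}.$$
This follows by writing the integral as $\int_0^\infty-\int_\delta^\infty$ for parameters at which both converge, and continuing analytically in $A$ and $\theta$. Take $\delta$ small, and sum against the Taylor coefficients of $(1-x)^{B+\theta-1}\varphi(x,\theta)$ at $x=0$. The Gamma factors grow at most polynomially in $k$, and the integral over $[\delta,1]$ is analytic at $s=0$. Hence

$$e^{i\pi\theta}F(z,\theta)=R(s,\theta)+s^AS(s,\theta),\tag{13}$$

where $R$ and $S$ are analytic near $\{0\}\times\Theta$ and real for real arguments. Moreover,

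$$R(0,\theta)=EX_\theta^{-\theta}>0,\qquad S(0,\theta)=\varphi(0,\theta)\frac{\Gamma(A+\theta)\Gamma(-A)}{\Gamma(\theta)}.\tag{14}$$

At $\theta=0$ we have $R\equiv1$ and $S\equiv0$. A similar expansion holds at $z=1$. This step does not use the nonvanishing hypothesis.

*Step 2: the candidate for $\Phi$.* The function $(z+i)^\theta F(z,\theta)$ is jointly continuous on the closed upper half-plane, including $\infty$. It has no zero on the boundary. At $\theta=-\alpha$ it has no zero inside either, because $\operatorname{Im}(z-x)^\alpha>0$ there. By the argument principle, it has no zero for any $\theta\in\Theta$.

Take the branch of $\log F$ that is real on $(1,\infty)$. On $(-\infty,0)$, the quantity $\operatorname{Im}\log F+\pi\theta$ is a continuous multiple of $2\pi$. It vanishes at $\theta=-\alpha$, and hence for all $\theta$. Define
$$\Phi(z,\theta)=\exp\{-(\alpha/\theta)\log F(z,\theta)\}.$$
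The singularity at $\theta=0$ is removable, since $\log F(z,0)=0$. The function $e^{-i\pi\alpha}\Phi$ is real on $(-\infty,0)$.

The function $(R+\omega S)^{-\alpha/\theta}$ is analytic in $(\omega,s,\theta)$ near $\{(0,0)\}\times\Theta$. So (13) gives

$$e^{-i\pi\alpha}\Phi=\sum_{j,k\ge0}c_{jk}(\theta)\,s^{jA+k}\tag{15}$$

near $0$, with real continuous coefficients and $|c_{jk}|\le C^{j+k+1}$ on $\Theta$. Put $D(w)=-\operatorname{Im}[e^{-i\pi\alpha}\Phi(w)]$. Then $D=0$ on $(-\infty,0]$. For small $w>0$ we have $D(w)=\sum_{j\ge1,\,k\ge0}d_{jk}w^{jA+k}$, with $|d_{jk}|\le|c_{jk}|$. By (14) and the reflection formula,

$$d_{10}=c_{10}\sin(\pi A)=\frac{\pi\alpha\,c_{00}\,\varphi(0,\theta)\,\Gamma(A+\theta)}{R(0,\theta)\,\Gamma(\theta+1)\,\Gamma(A+1)}>0.\tag{16}$$

*Step 3: a signed solution.* Define

$$G(z)=-\frac1\alpha\int_z^{z+i\infty}(\zeta-z)^{-\alpha}\Phi''(\zeta)\,d\zeta .\tag{17}$$

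Like $\Phi$, it continues across $\mathbb R\setminus\{0,1\}$, continuously in $\theta$. For large $|z|$, write $\Phi=\sum_n(-1)^n\binom\alpha n\mu_nz^{\alpha-n}$, where the $\mu_n$ are real and $\mu_0=1$. Expanding (5), with $q=-\alpha$, in powers of $x$ shows that $G=\sum_n\mu_nz^{-n-1}$. By analytic continuation, $G$ is real on $\mathbb R\setminus[0,1]$.

Put $\kappa=\min(A,B,1)>\alpha$. By (15), $\Phi''(\zeta)=O(|\zeta|^{\kappa-2})$ near $0$. In the upper half-plane, $|z+iv|\ge\max(|z|,v)$ for $v\ge0$. So (17) gives $G(z)=O(|z|^{\kappa-\alpha-1})$, and likewise near $1$. Schwarz reflection and Cauchy's formula now yield
$$G(z)=\int_0^1\frac{h_\theta(y)}{z-y}\,dy,\qquad h_\theta=-\pi^{-1}\operatorname{Im}G .$$
The function $h_\theta(y)$ is integrable and analytic in $y$, and jointly continuous on $(0,1)\times\Theta$. Its moments are the $\mu_n$. Thus it has integral $1$, and $\Phi(z)=\int(z-y)^\alpha h_\theta(y)\,dy$. In particular, $h_{-\alpha}=f_{-\alpha}>0$.

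By construction, $E(z-X_\theta)^{-\theta-1}=\alpha^{-1}\Phi'\Phi^{-1-\theta/\alpha}$, where the case $\theta=0$ follows by continuity. So if $\theta>-\alpha$ and $h_\theta\ge0$, then (3) shows that $X_\theta$ has the law of $M_{\alpha,\theta}(h_\theta\,dy)$.

*Step 4: positivity near the endpoints.* Rotating the ray in (17) to the left gives
$$G(z)=\frac1\alpha\int_0^\infty v^{-\alpha}e^{-i\pi\alpha}\Phi''(z-v)\,dv .$$
The part with $v>2$ is real when $z\in(0,1)$. In the remaining part, take the two derivatives outside the integral and then pass to the real axis. This gives
$$h_\theta(t)=\frac1{\pi\alpha}\frac{d^2}{dt^2}\int_0^t(t-w)^{-\alpha}D(w)\,dw .$$
Hence, for small $t$,
$$h_\theta(t)=\frac{\Gamma(1-\alpha)}{\pi\alpha}\sum_{j\ge1,\,k\ge0}d_{jk}\frac{\Gamma(jA+k+1)}{\Gamma(jA+k-\alpha)}\,t^{jA+k-\alpha-1}.$$
The leading term has $(j,k)=(1,0)$. It is positive, by (16) and because $A>\alpha$. The bounds on the coefficients are uniform, so $h_\theta>0$ on an interval $(0,\delta')$ that does not depend on $\theta$. Replacing $X_\theta$ by $1-X_\theta$ replaces $h_\theta(t)$ by $h_\theta(1-t)$. The same conclusion therefore holds near $1$.

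*Step 5: conclusion.* If $h_\theta>0$ on $(0,1)$ for all $\theta\in\Theta$, then (i) holds. Otherwise, by Step 4 and compactness, there is a least $\theta$ for which $h_\theta$ has a zero $t\in(0,1)$. Then $\theta>-\alpha$ and $h_\theta\ge0$. By analyticity the zero is at least double, so (ii) holds. □

The last preliminary result is an obstruction at the end of the support.

PROPOSITION 2.5. *Let $0<\alpha<1$. Suppose that $M=M_{\alpha,\theta}(H)$ is nonnegative and not identically zero. Then $EM^{-s}<\infty$ for $0<s<\alpha+\theta$.*

PROOF. The measure $H$ is carried by $[0,\infty)$ and charges $(\delta,\infty)$ for some $\delta>0$. In the stable representation, write $T=\sigma_1+\sigma_2$, where $\sigma_1=\sigma((\delta,\infty))$. Then $M\ge\delta\sigma_1/T$. We may assume that $s>\theta$, so that $0<s-\theta<\alpha$. With expectations on the right taken under the untilted law,
$$EM^{-s}\le CE[\sigma_1^{-s}T^{s-\theta}]\le CE\sigma_1^{-\theta}+CE\sigma_1^{-s}\,E\sigma_2^{s-\theta}.$$
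This is finite, because a positive $\alpha$-stable variable has moments of all real orders below $\alpha$. □

We can now prove the first main result.

THEOREM 2.1. *Let $0\le\alpha\le1/2$ and $\theta>-\alpha$.*

(i) *The class $\mathcal M_{\alpha,\theta}$ contains every log-concave law on $\mathbb R$ if and only if $\alpha+\theta\le1$.*

(ii) *More generally, if $\alpha+\theta\le1$, it contains every law with finite variance and with a density $f$ such that $f^{-1/(2-\theta)}$ is convex on $\mathbb R$, the value $+\infty$ being allowed.*

PROOF. We begin with (ii), and denote the given value of $\theta$ by $\theta_0$. First let $0<\alpha<1/2$, so that $\theta_0<1$. Suppose that $f$ is proportional to $u^{\theta_0-2}$, where $u$ is convex and real analytic on $\mathbb R$, and $u(x)\ge c(1+x^4)$ with $c>0$. After a translation, $u$ is minimal at $0$. For $\rho>0$ and $\theta\in[-\alpha,\theta_0]$, consider the densities
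$$f_\theta(x)\propto(1-x^2/\rho^2)^{3/2+\theta}\,u(x)^{\theta-2},\qquad|x|<\rho .$$
After an affine change of variable, they satisfy the hypotheses of Proposition 2.4 with $A=B=5/2$.

Up to a constant factor, $f_\theta^{-1/(2-\theta)}=uv$, where $v$ is a negative power of $1-x^2/\rho^2$. Since $u'v'\ge0$ and $v''>0$, we have $(uv)''>0$. Equivalently,
$$(2-\theta)f_\theta f_\theta''<(3-\theta)(f_\theta')^2\qquad\text{on }(-\rho,\rho).$$
By Proposition 2.3, alternative (ii) of Proposition 2.4 is impossible. Thus the law with density $f_{\theta_0}$ belongs to $\mathcal M_{\alpha,\theta_0}$. Letting $\rho\to\infty$ and using Proposition 2.1 gives the same for $f$.

Next let $0\le\alpha\le1/2$, and let $f=u^{\theta_0-2}$ have bounded support, with $u$ convex. We may take $u$ to be lower semicontinuous. It has no zero $x_0$, since otherwise $f(x)\ge c|x-x_0|^{\theta_0-2}$ on one side of $x_0$, which is not integrable. So $\inf u>0$. The finite convex functions
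$$x\mapsto\inf_y\,[u(y)+n(x-y)^4]$$
increase to $u$, and are bounded below by $c(1+x^4)$. Convolve the $n$th of them with a centered normal density, narrow enough to change it by at most $1/n$ on $[-n,n]$. The resulting functions $u_n$ are convex and real analytic. They obey the same lower bound, by Jensen's inequality, and converge pointwise to $u$.

Choose $(\alpha_n,\theta_n)\to(\alpha,\theta_0)$ with $0<\alpha_n<1/2$ and $0<\alpha_n+\theta_n\le1$. By the first part, the law with density proportional to $u_n^{\theta_n-2}$ belongs to $\mathcal M_{\alpha_n,\theta_n}$. These densities converge to $f$ and are bounded by $C/(1+x^4)$. Proposition 2.1 therefore applies. Finally, if $f$ has unbounded support, condition on $[-n,n]$ and apply Proposition 2.1 once more. This proves (ii).

A log-concave density has finite variance, and all its negative powers are convex. So (ii) gives sufficiency in (i).

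For necessity, let $\alpha+\theta>1$. If $\alpha>0$, Proposition 2.5 excludes the uniform law on $[0,1]$. Suppose then that $\alpha=0$ and $\theta>1$. For a bounded Dirichlet mean, (2) gives

$$\frac{F_{\theta+1}(z)}{F_\theta(z)}=\int\frac{H(dy)}{z-y},\qquad\text{and hence }\ \mathcal W\ge0.\tag{18}$$

Take a compactly supported density $f(x)=\sum_jk_j(x-x_j)_+$ that is concave on its support, with all $k_j\ne0$. Then
$$F_q(z)=\sum_j\frac{k_j(z-x_j)^{2-q}}{(1-q)(2-q)},$$
where the value at $q=2$ is the limit $-\sum_jk_j\log(z-x_j)$. If $\theta>2$, then (18) forces an atom of mass $1-2/\theta$ at every knot $x_j$. This is impossible when there are many knots.

If $1<\theta\le2$, take knots $0,1,2,2+L$ and successive slopes $2,1,-3/L$, ignoring normalization. As $t\downarrow1$,
$$\operatorname{Im}F_\theta(t)\to\frac{\sin(\pi(2-\theta))}{(\theta-1)(2-\theta)}\Big[1+\frac3L-\frac{3(1+L)^{2-\theta}}L\Big],$$
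where the first factor equals $\pi$ at $\theta=2$. This limit is positive for large $L$. Also, $\operatorname{Re}F_{\theta+1}(t)\sim-(t-1)^{1-\theta}/[\theta(\theta-1)]$, while $\operatorname{Im}F_{\theta+1}(t)$ is bounded and $\operatorname{Re}F_\theta(t)=O(|\log(t-1)|)$. Thus $\mathcal W(t)\to-\infty$, contradicting (18). □

REMARK 2.1. The base measure is explicit. For a bounded target and $\alpha>0$, equation (3) forces $\Phi=F_\theta^{-\alpha/\theta}$, which is read as $\exp\{\alpha E\log(z-X)\}$ when $\theta=0$. Then (17) is the Cauchy–Stieltjes transform of $H$. In particular, $H$ is unique. What the theorem adds to inversion formulae such as those of Gaffi, Lijoi and Prünster (2025) is that the result is a probability measure.

REMARK 2.2. For $\alpha=0$, the sufficiency in (i) is close to known results on hyperbolically monotone densities; see Behme and Bondesson (2017). We claim no priority for that case.

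We record two consequences. The first extends Lévy's uniform law for the Brownian bridge, which corresponds to marks equal to $0$ or $1$ with equal probability. The second concerns a Dirichlet prior with a log-concave base measure, for instance a normal one. Such a prior can be replaced by a Pitman–Yor prior without changing the law of its mean.

COROLLARY 2.1. *Let $\nu$ be a log-concave law.*

(i) *Attach i.i.d. marks to the excursions of a standard Brownian bridge, and let $Y(s)$ be the mark of the excursion straddling time $s$. The law of the marks can be chosen so that $\int_0^1Y(s)\,ds$ has law $\nu$. The same is true for Brownian motion on $[0,1]$.*

(ii) *For each $0<\alpha\le1/2$, there is a single $H$ such that $M_{\alpha,\theta}(H)$ and $M_{0,\theta}(\nu)$ have the same law for every $\theta>0$.*

PROOF. The ranked excursion lengths are distributed as the ranked weights $W_k$. The parameters are $(1/2,1/2)$ for the bridge, and $(1/2,0)$ for Brownian motion with its last, incomplete excursion included [Pitman and Yor (1997)]. So (i) follows from Theorem 2.1.

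For (ii), suppose first that $\nu$ has bounded support. Choose $H$ so that $M_{\alpha,0}(H)$ has law $\nu$. Then $\log\Phi(z)=\alpha\int\log(z-x)\,\nu(dx)$. Comparing (2) and (3) gives the claim, as in Theorem 2.1 of James, Lijoi and Prünster (2008). In general, truncate $\nu$ and extract a convergent subsequence of base measures by Proposition 2.1(ii), with $\theta=0$. Then apply Proposition 2.1(i) for each $\theta>0$. □

2.1. *Beta and Gamma distributed functionals.* Inequality (10), unlike (9), holds for all $\theta$. For Beta laws the Wronskian can be computed, and this leads to a classification with no restriction on $\theta$.

THEOREM 2.2. *Let $0<\alpha<1$ and $\theta>-\alpha$.*

(i) *If $\alpha\le1/2$, the Beta$(a,b)$ law belongs to $\mathcal M_{\alpha,\theta}$ if and only if $\min(a,b)\ge\alpha+\theta$.*

(ii) *If $\alpha\le1/2$, the Gamma$(a)$ law belongs to $\mathcal M_{\alpha,\theta}$ if and only if $a\ge\alpha+\theta$, and every normal law belongs to $\mathcal M_{\alpha,\theta}$.*

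(iii) *If $\alpha>1/2$, the Beta$(\alpha+\theta,\alpha+\theta)$ law does not belong to $\mathcal M_{\alpha,\theta}$.*

PROOF. Necessity in (i) and (ii) follows from Proposition 2.5, applied to $X$ and, in the Beta case, also to $1-X$.

Let $X$ be Beta$(a,b)$. Put $p(x)=x(1-x)$ and $\tau(x)=a-(a+b)x$. Integration by parts gives $E[p(X)\xi'(X)+\tau(X)\xi(X)]=0$ for smooth $\xi$. Take $\xi(x)=(z-x)^{-\theta-1}$, and expand $p$ and $\tau$ about $z$. This yields
$$pF_{\theta+1}'=[\tau-(\theta+1)p']F_{\theta+1}+(a+b-\theta-1)F_\theta .$$
Since $F_\theta'=-\theta F_{\theta+1}$, it follows that $p\mathcal W'=[\tau-(\theta+1)p']\mathcal W$ on $(0,1)$. Hence

$$\mathcal W(t)=C\,t^{a-\theta-1}(1-t)^{b-\theta-1}.\tag{19}$$

For sufficiency in (i), call the given parameter $\theta_0$, and put $A=a-\theta_0$ and $B=b-\theta_0$. By Proposition 2.1, we may assume that $\alpha<1/2$ and that $A,B$ are nonintegers greater than $\alpha$. Let $X_\theta$ be Beta$(A+\theta,B+\theta)$ for $\theta\in[-\alpha,\theta_0]$. By (19), its Wronskian is $C_\theta t^{A-1}(1-t)^{B-1}$.

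We check that $C_\theta\ne0$. At $\theta=0$, the Wronskian is $\pi$ times the density. For $\theta\ne0$, equations (13) and (14) show that $e^{i\pi\theta}F_\theta(t)$ is not real for small $t>0$, and that it tends to a positive limit as $t\downarrow0$. So $\arg F_\theta$ is not constant near $0$. There $\mathcal W=\theta^{-1}|F_\theta|^2(\arg F_\theta)'$, and hence $C_\theta\ne0$.

It follows from (7) that $F_\theta$ has no zero on $(0,1)$, so Proposition 2.4 applies. Moreover,
$$\psi(t)=C_\theta\,t^{A-\alpha}(1-t)^{B-\alpha}$$
satisfies $\psi\psi''<(\psi')^2$ throughout $(0,1)$. By Proposition 2.3, alternative (ii) of Proposition 2.4 is impossible. This proves (i).

The Gamma$(a)$ law is a limit of rescaled Beta$(a,b)$ laws as $b\to\infty$. The normal law is a limit of standardized Beta$(a,a)$ laws as $a\to\infty$. The second moments stay bounded in both cases, so Proposition 2.1 gives (ii).

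For (iii), put $a=\alpha+\theta>0$ and $\beta=1-\alpha<1/2$. A base measure for the Beta$(a,a)$ law would be carried by $[0,1]$. By (4) and the inequality $m_4\ge m_2^2$, the kurtosis of its mean would be at least
$$\frac{(a+\beta)[(1+\beta)(2+\beta)+3a\beta]}{\beta(a+\beta+1)(a+\beta+2)}.$$
The kurtosis of the Beta$(a,a)$ law is $3(2a+1)/(2a+3)$. The former exceeds the latter by
$$\frac{2a(1-2\beta)\,[(2+\beta)a+3+2\beta+\beta^2]}{\beta(2a+3)(a+\beta+1)(a+\beta+2)}>0,$$
which is a contradiction. □

REMARK 2.3. Part (iii) shows that the Beta criterion fails for every $\alpha>1/2$ and every $\theta$. At $\theta=1-\alpha$ it excludes the uniform law, so the criterion of Theorem 2.1 also fails for every $\alpha>1/2$. We have not determined for which pairs with $\alpha>1/2$ and $\alpha+\theta<1$ all log-concave laws are attained.

We close with the equation left unsolved after Proposition 2.4 of James (2005). Let $Y_1^*,Y_2^*,\dots$ be the distinct values in a sample of size $n$ from a Dirichlet process with shape $\theta H$. Given the sample, let $G_j$ be independent Gamma variables with scale $1$, whose shapes are the multiplicities of the $Y_j^*$. The problem is to choose $H$ so that $\sum_jG_jY_j^*$ is Gamma$(n/2)$. The arcsine law does this for $n=1$, and the question was raised for $n=2$. The solution is one of the associated Jacobi measures, whose Dirichlet means are known to be Beta distributed [Nakano, Trinh and Trinh (2024)]. It is recovered here as a boundary case.

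COROLLARY 2.2. *Let $\theta>0$ and $n\ge1$. Let $F_\theta$ be the transform of the Beta$(\theta+n/2,\theta+n/2)$ law, and let $H$ have density proportional to*
$$[t(1-t)]^{n/2-1}\,|F_\theta(t)|^{-2},\qquad0<t<1.$$
*Then $M_{0,\theta}(H)$ has that Beta law, and $\sum_jG_jY_j^*$ is Gamma$(n/2)$.*

PROOF. Put $a=\theta+n/2$. Let $\alpha\downarrow0$ in Theorem 2.2(i). By Proposition 2.1, there is an $H$ on $[0,1]$ such that $X=M_{0,\theta}(H)$ is Beta$(a,a)$. By (2), $|F_\theta|\ge1$ on $(0,1)$. Equation (2) also shows that $H$ has no atom at $0$ or $1$, because $EX^{-\theta}=E(1-X)^{-\theta}<\infty$. By (18), $H$ therefore has density $\mathcal W/(\pi|F_\theta|^2)$. Now (19) gives the stated form.

Let $T_q$ denote a Gamma$(q)$ variable independent of $X$. By Theorem 2.2 of James (2005) and its proof, the sum of independent copies of $T_\theta X$ and $\sum_jG_jY_j^*$ has the law of $T_{\theta+n}X$. The Laplace transform of $\sum_jG_jY_j^*$ is therefore
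$$\frac{{}_2F_1(\theta+n,a;2a;-s)}{{}_2F_1(\theta,a;2a;-s)}=(1+s)^{-n/2},$$
by Euler's transformation. □
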